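\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{qn}[theorem]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\LL}{\mathbf{L}}
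\newcommand{\FIN}{\mathbf{FIN}}
\newcommand{\HJ}{\mathbf{HJ}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\Sig}{\mathbf{\Sigma}^1_2}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\forces}{\Vdash}
\newcommand{\cube}[1]{\langle #1\rangle}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\loc}{loc}

\title[Implications between Ramsey properties]{Implications between the Ramsey properties of topological Ramsey spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a topological Ramsey space $\R$, let $\Sig(\R)$ say that all $\Sig$ subsets of $\R$ are Ramsey. We determine when $\ZFC$ proves $\Sig(\R)\to\Sig(\cS)$, where $\cS$ is a Hindman, Gowers or Hales--Jewett space, and $\R$ is one of these or is the Ellentuck space, a Carlson--Simpson space or the space of strong binary subtrees. The implication is provable exactly when there is a Borel quasi-open map from $\R$ to $\cS$. The Gowers spaces and the Hales--Jewett spaces form two strictly increasing hierarchies, which are independent of each other above Hindman's space, and every downward closed pattern of truth values holds in some model. The main tool is a preservation theorem for countable support iterations of abstract Mathias forcings.
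\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Unger and Yung \cite[Question 1.1]{UY} ask when the infinite-dimensional Ramsey theorem of one space is a consequence of that of another. For analytic sets both theorems are provable, so ``consequence'' has to be interpreted, and they interpret it through projections between the spaces. One level higher the question can be taken literally. Given a topological Ramsey space $\R$, write $\Sig(\R)$ for the statement that every $\Sig$ subset of $\R$ is Ramsey.

\begin{qn}\label{qn:main}
For which $\R$ and $\cS$ does $\ZFC$ prove that $\Sig(\R)$ implies $\Sig(\cS)$?
\end{qn}

\subsection{The Ramsey property beyond analytic sets}
Silver \cite{S70} proved that analytic subsets of $[\N]^\infty$ are Ramsey. The same holds in Hindman's space of block sequences, by Milliken \cite{Mil75}, and in the space of partitions, by Carlson and Simpson \cite{CS84}. It also holds in the spaces of strong subtrees and of variable words, and in the spaces associated with Gowers' $\FIN_k$ theorem \cite{G92}. A unified account is given in \cite{T10}.

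Judah and Shelah \cite{JS89} characterised $\Sig([\N]^\infty)$ as a transcendence principle over $\LL$, and Halbeisen and L\"owe \cite{HL01} studied its dual. In the Solovay model all these statements are true, by Mathias \cite{M77} for $[\N]^\infty$ and by Yung \cite{Y26} in general.

\subsection{Comparing Ramsey properties}
Several invariants are known to tell these spaces apart. Besides the non-existence of projections in \cite{UY}, there are consistent inequalities between distributivity numbers \cite{B00,BG17}, and Garc\'ia-\'Avila \cite{GA15} showed that Mathias forcing is not equivalent to its analogue for Hindman's space. These results concern particular maps and generic objects. To refute an implication as in Question \ref{qn:main}, we must prevent homogeneous sequences of any kind from appearing, at every stage of an iteration which keeps adding them for another space.

Write $\FIN_k$ ($k\ge1$) for Gowers' space of infinite block sequences, and $\HJ_l$ ($l\geq0$) for the space of infinite block sequences of located variable words over $l$ letters. We call these the \emph{word spaces}. Hindman's space is $\FIN_1=\HJ_0$. For word spaces $\R,\cS$, write $\cS\preceq\R$ if $\cS$ can be reached from $\R$ along zero or more of the following arrows:
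\[
\begin{tikzcd}[row sep=tiny]
\cdots \arrow[r] & \FIN_4 \arrow[r] & \FIN_3 \arrow[r] & \FIN_2 \arrow[dr] & \\
&&&& \FIN_1=\HJ_0\\
\cdots \arrow[r] & \HJ_3 \arrow[r] & \HJ_2 \arrow[r] & \HJ_1 \arrow[ur] &
\end{tikzcd}
\]
Let $\mathfrak{A}$ consist of the Ellentuck space $[\N]^\infty$, the Dobrinen--Todor\v{c}evi\'c spaces $\R_\alpha$ for $\alpha<\omega$, the space $\cS_\infty$ of strong subtrees of $2^{<\omega}$, and the Carlson--Simpson spaces $\E_\infty$ and $\E^L_\infty$. With the word spaces, this accounts for every space in the diagram of the main theorem of \cite{UY}.

\begin{theorem}\label{thm:main}
Let $\mathfrak{W}$ be a $\preceq$-downward closed set of word spaces, possibly empty. There is a proper forcing extension of $\LL$ in which:
\begin{enumerate}
\item $\Sig(\R)$ holds for all $\R\in\mathfrak{A}\cup\mathfrak{W}$.
\item Every word space $\cS\notin\mathfrak{W}$ has a lightface $\Delta^1_2$ subset $\X$ such that $[Y]$ meets both $\X$ and its complement for all $Y\in\cS$.
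\end{enumerate}
\end{theorem}

For instance, the Ramsey, dual Ramsey and strong subtree properties together do not imply the Ramsey property in Hindman's space. All the Gowers properties together do not imply the Hales--Jewett property for one letter, and all the Hales--Jewett properties together do not imply the Gowers property for $k=2$.

Following \cite{UY}, a map $f:\R\to\cS$ is \emph{quasi-open} if the image of each $[A]$ contains some $[X]$. Monotonicity is not assumed. Such maps turn out to explain all the provable implications.

\begin{corollary}\label{cor:main}
Assume that $\ZFC$ is consistent. Let $\cS$ be a word space, and let $\R$ be a word space or a member of $\mathfrak{A}$. The following are equivalent:
\begin{enumerate}
\item $\ZFC$ proves $\Sig(\R)\to\Sig(\cS)$.
\item There is a Borel quasi-open map from $\R$ to $\cS$.
\item $\R$ is a word space and $\cS\preceq\R$.
\end{enumerate}
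\end{corollary}

The equivalence of (2) and (3) answers \cite[Question 7.1]{UY} for Borel quasi-open maps between these pairs of spaces. We do not decide the implications whose conclusion is the dual Ramsey or the strong subtree property; see \S\ref{sec:further}.

Both results come from a theorem about general topological Ramsey spaces. A set of words of $\cS$ is \emph{thin} if it contains no translate of the set of blocks generated by a block sequence. The two hypotheses below are combinatorial properties of one-step extensions (Definitions \ref{def:degrees} and \ref{def:omit}).

\begin{theorem}\label{thm:preservation}
Let $\cS$ be a word space. Let $\PP$ be a countable support iteration in which each iterand is forced to be the Mathias forcing of a topological Ramsey space that has finite degrees and omits $\cS$. Then $\PP$ is proper, and it forces that every infinite set of words of $\cS$ has infinite intersection with a thin set from the ground model.
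\end{theorem}

\subsection{Structure of this paper}
\begin{itemize}
\item[(\S\ref{sec:spaces})] We fix notation, state the results that we quote, and describe the examples.
\item[(\S\ref{sec:omission})] We introduce thin sets and omission, and prove that our examples omit the required word spaces. This section uses no forcing.
\item[(\S\ref{sec:preservation})] We prove Theorem \ref{thm:preservation}.
\item[(\S\ref{sec:proofs})] We deduce Theorem \ref{thm:main} and Corollary \ref{cor:main}.
\end{itemize}

\section{Topological Ramsey spaces and Mathias forcing}\label{sec:spaces}

\subsection{Notation and useful lemmas}
Here a \emph{topological Ramsey space} is a closed triple $(\R,\le,r)$ with countably many approximations which satisfies the axioms \textbf{A1}--\textbf{A4} of \cite{T10}. We use the notation of \cite[\S2.1]{UY}. Thus $[a,A]=\{B\le A:a\sqsubseteq B\}$, $[n,A]=[r_n(A),A]$ and $[A]=[\emptyset,A]$. The set of one-step extensions of $a$ in $A$ is:
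\[
\Ext(a,A):=\{r_{\lh(a)+1}(B):B\in[a,A]\}.
\]
Only finitely many approximations have depth at most $n$ in $A$. Neither they nor their depths change when $A$ is replaced by an element of $[n,A]$. If $B_{n+1}\in[n,B_n]$ for all $n\ge n_0$, then the \emph{fusion} of the $B_n$ is the unique element of $\bigcap_{n\geq n_0}[n,B_n]$.

By the abstract Ellentuck theorem \cite{T10}, analytic subsets of $\R$ are Ramsey. In particular, any finite colouring of the approximations of a fixed length is constant below some $B\le A$.

The Mathias forcing $\MM_\R$ consists of the non-empty sets $[a,A]$, ordered by inclusion. The \emph{pure extensions} of $[a,A]$ are the conditions $[a,B]$ with $B\in[a,A]$. A sentence forced by $[b,A]$ for all $b\in\Ext(a,A)$ is forced by $[a,A]$. We write $\dot X$ for the generic element of $\R$.

\begin{lemma}[{\cite[Lemma 2.6]{UY}}]\label{lem:diag}
For each approximation $b$, let $\D_b$ be a set of conditions with stem $b$ which is dense open with respect to pure extension. For all $A$ and $n$, there is $B\in[n,A]$ such that $[b,B]\in\D_b$ whenever $n\le\depth_B(b)<\infty$.
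\end{lemma}

\begin{lemma}[{\cite[\S3]{Y26}}; see also \cite{DMN17}]\label{lem:prikry}\hfill
\begin{enumerate}
\item \textup{(Prikry property)} Given a sentence of the forcing language, every condition has a pure extension deciding it.
\item \textup{(Mathias property)} If $X$ is $\MM_\R$-generic over a model, then so is every $Y\le X$ in any outer model. Its generic filter is $\{[a,A]:Y\in[a,A]\}$.
\end{enumerate}
\end{lemma}

\subsection{Examples}

\begin{example}[Word spaces]\label{ex:word}
As in the work of Solecki \cite{So19}, it is convenient to describe these spaces by monoids. Each has a finite alphabet $\Lambda$ with two distinguished letters $0$ and $v$, and a monoid $M$ of maps $\Lambda\to\Lambda$ fixing $0$. The constant zero map is also denoted by $0$.
\begin{itemize}
\item For $\FIN_k$, let $\Lambda=\{0,\dots,k\}$, $v=k$ and $M=\{\id,T,\dots,T^k=0\}$, where $T(i)=\max\{i-1,0\}$.
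\item For $\HJ_l$, let $\Lambda=L\cup\{0,v\}$ with $|L|=l$, and $M=L\cup\{0,\id\}$. Here $c\in L$ acts by sending $v$ to $c$ and fixing all other letters. We call these $l$ maps \emph{substitutions}.
\end{itemize}
A \emph{word} is a function $x:\N\to\Lambda$ with finite support, and a \emph{block} is a word taking the value $v$. We write $mx$ for $m\circ x$. We write $x<y$ if $\supp(x)$ lies entirely below $\supp(y)$, in which case $x+y$ is their superposition. The space consists of the sequences of blocks $X=(x_0<x_1<\cdots)$, with the usual initial segments. Let $X/n:=(x_i)_{i\ge n}$.

For a finite or infinite block sequence $X$, let $\spn(X)$ be the set of finite sums $\sum_n m_nx_n$ with \emph{coefficients} $m_n\in M$. Let $\cube{X}$ be the set of such sums with $m_n=\id$ for some $n$. Put $Y\le X$ if all blocks of $Y$ lie in $\cube{X}$. These are topological Ramsey spaces; see \cite{T10} and \cite[\S2.2]{UY}. For $a\sqsubseteq A$, we identify $\Ext(a,A)$ with $\cube{A/\lh(a)}$. The space $W_{Lv}^{[\infty]}$ of unlocated words needs no separate treatment, as each of its neighbourhoods $[n,A]$ is a copy of $\HJ_{|L|}$.

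In both monoids the sets $mM$ form a chain under inclusion. If $m$ is a coefficient of $s\in\spn(X)$ and all coefficients of $s$ lie in $mM$, then $s\in m\cube{X}$. Hence:
\begin{equation}\label{eq:span}
\spn(X)=\bigcup_{m\in M}m\cube{X}.
\end{equation}
\end{example}

The remaining examples share a quantitative version of the property of having finite amalgamable covers, which was introduced in \cite[\S4.3]{UY}.

\begin{definition}\label{def:amalg}
$\R$ is \emph{uniformly amalgamable} if there is $F:\N\to\N$ such that for all $B\in\R$ and $n$:
\begin{enumerate}
\item At most $F(n)$ approximations have depth $\le n$ in $B$.
\item If $a\sqsubseteq r_n(B)$ and $\D$ is dense in $([a,B],\le)$, then there are $B'\in[n,B]$ and at most $F(n)$ elements $C\in\D$ such that the sets $\Ext(a,C)$ cover $\{b\in\Ext(a,B'):\depth_{B'}(b)>n\}$.
\end{enumerate}
\end{definition}

\begin{example}\label{ex:amalg}
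Every space in $\mathfrak{A}$ is uniformly amalgamable.
\end{example}

\begin{proof}
In each of these spaces the number of approximations of depth $\le n$ in $B$ does not depend on $B$, which gives (1). For (2) in $[\N]^\infty$ or $\R_\alpha$, take any $C\in\D$, and let $B'$ consist of the first $n$ terms of $B$ followed by the terms $C(i)$ for $i\ge n$.

For $\cS_\infty$, $\E_\infty$ and $\E_\infty^L$, the amalgamable covers constructed in \cite[\S\S4.3--4.5]{UY} are families $(H_c)$, indexed by the $c\in\Ext(a,B)$ of depth $n+1$, with two properties:
\begin{itemize}
\item Every $Y\in[a,B]$ with $\depth_B(r_{\lh(a)+1}(Y))>n$ lies below some $H_c$.
\item If $B'\in[n,B]$ and $C\in[a,B']\cap[H_c]$, then $[a,B'']\cap[H_c]\subseteq[a,C]$ for some $B''\in[n,B']$.
\end{itemize}
Go through the indices $c$ in turn. Whenever $[a,B']\cap[H_c]\neq\emptyset$ for the current $B'$, apply the second property with some $C\in\D$. The first property then gives (2), and (1) bounds the number of indices.
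\end{proof}

\subsection{Finite degrees}

\begin{definition}\label{def:degrees}
$\R$ has \emph{finite degrees} if there is $\delta:\N\to\N$ such that whenever $a\sqsubseteq r_n(B)$ and $\Ext(a,B)$ is finitely coloured, there is $B'\in[n,B]$ for which $\Ext(a,B')$ receives at most $\delta(n)$ colours.
\end{definition}

\begin{lemma}\label{lem:degrees}
Word spaces and uniformly amalgamable spaces have finite degrees.
\end{lemma}

\begin{proof}
In a word space, \eqref{eq:span} shows that every element of $\cube{B/\lh(a)}$ has the form $s+mx$ with $s\in\spn(r_n(B))$, $m\in M$ and $x\in\cube{B/n}$. By \textbf{A4} we may refine $B/n$ so that the colour depends only on $(s,m)$. Thus $\delta(n)=|M|^{n+1}$ works. In a uniformly amalgamable space, apply Definition \ref{def:amalg} to the set of $C$ such that $\Ext(a,C)$ is monochromatic. This gives $\delta=2F$.
\end{proof}

\section{Thin sets and omission}\label{sec:omission}
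Throughout this section and the next, we fix a word space $\cS$ with alphabet $\Lambda$, monoid $M_\cS$ and set of words $\Omega$. Identifying $\Lambda$ with a cyclic group with neutral element $0$ makes $\Omega$ an abelian group. Let $G_j$ be the finite subgroup of words supported in $[0,j)$. For a set $Z$ of sequences, $Z\res j$ and $Z\res I$ denote the sets of restrictions of its members.

\subsection{Thin sets and free sets}

\begin{definition}
A set $E\subseteq\Omega$ is \emph{thin} if there are no $g\in\Omega$ and $X\in\cS$ with $g+\cube{X}\subseteq E$.
\end{definition}

By \textbf{A4}, the thin sets form a translation invariant ideal containing the finite sets. Thinness is a $\Pi^1_1$ property, so it is absolute.

We shall detect non-thinness through finite configurations. The lower bound on $d$ below is a condition of Schreier type. Its purpose will be seen in Lemma \ref{lem:window}.

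\begin{definition}
A \emph{pattern} is a set of words of the form:
\[
\{u+\varphi_0z_0+\dots+\varphi_dz_d:\varphi_0,\dots,\varphi_d\in M_\cS\},
\]
where $u$ is a word, the $z_i$ are blocks, $u<z_0<\dots<z_d$, and for $p:=\max\supp(z_0)$ we have $p\le d$ and $\max\supp(z_p)\le d$.

A set $Z\subseteq\Lambda^\alpha$, where $\alpha\le\omega$, is \emph{free} if there are no finite $j\le\alpha$ and pattern $P\subseteq G_j$ with $P\res j\subseteq Z\res j$. It is \emph{$\sigma$-free} if it is a countable union of free sets.
\end{definition}

Singletons are free, and so are subsets, restrictions and closures of free sets.

\begin{lemma}\label{lem:union}
Let $K_j$ $(j<\omega)$ be thin sets such that $K_j\res j$ is free and $K_j\cap(K_i+G_j)=\emptyset$ for all $i<j$. Then $K:=\bigcup_jK_j$ is thin.
\end{lemma}

\begin{proof}
Suppose that $g+\cube{X}\subseteq K$. We may assume that $g<x_0$. Taking $u:=g+x_0$, $z_i:=x_{i+1}$ and $d$ large, we obtain a pattern $P$. Fix $\ell$ with $P\subseteq G_\ell$. The set of $z$ for which $P+z$ meets $\bigcup_{j<\ell}K_j$ is thin. So we can choose $z\in\cube{X/(d+2)}$ outside this set and with $\min\supp(z)\ge\ell$. Then $P+z\subseteq\bigcup_{j\ge\ell}K_j$. Any two elements of $P+z$ differ by an element of $G_\ell$, so they all lie in a single $K_j$ with $j\ge\ell$. Now $P\res\ell=(P+z)\res\ell\subseteq K_j\res\ell$, although $K_j\res j$ is free.
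\end{proof}

\begin{definition}\label{def:omit}
$\R$ \emph{omits} $\cS$ if for all $a\sqsubseteq A$ in $\R$ and every map $\lambda:\Ext(a,A)\to\Lambda^\omega$, there is $B\in[a,A]$ such that the closure of $\lambda(\Ext(a,B))$ is $\sigma$-free.
\end{definition}

To verify omission, we cut $\N$ into intervals and examine one interval at a time.

\begin{lemma}\label{lem:window}
Let $Z\subseteq\Lambda^\omega$, let $\ell_0<\ell_1<\cdots$ and put $I_n:=[\ell_n,\ell_{n+1})$. Suppose that $|Z\res\ell_0|=1$ and $|Z\res\ell_{n+1}|<2^{\ell_n}$ for all $n$. If $Z$ is not free, then there are $n$ and $z\in\Lambda^{I_n}$ such that $z$ takes the value $v$ and $\varphi z\in Z\res I_n$ for all $\varphi\in M_\cS$.
\end{lemma}

\begin{proof}
Let $P\subseteq G_j$ be a pattern with $P\res j\subseteq Z\res j$, given by $u,z_0,\dots,z_d$ and $p$. If $r$ of the blocks $z_i$ are supported below $\ell$, then $|Z\res\ell|\ge2^r$. In particular $p\ge\ell_0\geq1$, say $p\in I_m$. Since $p\ge\ell_m$, the blocks $z_0,\dots,z_{p-1}$ are not all supported below $\ell_{m+1}$. So $z_p$ takes the value $v$ in some $I_n$ with $n>m$, and $u$ vanishes on $I_n$. Since $d\ge\ell_n$, the blocks $z_0,\dots,z_d$ are not all supported below $\ell_{n+1}$, so $j>\ell_{n+1}$. The elements $u+\varphi z_p$ of $P$ now show that $z:=z_p\res I_n$ works.
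\end{proof}

\subsection{Uniformly amalgamable spaces}

\begin{proposition}\label{prop:amalg.omits}
Every uniformly amalgamable space omits every word space.
\end{proposition}

\begin{proof}
Let $a,A,\lambda$ be given, and let $F$ be as in Definition \ref{def:amalg}. For $B\in[a,A]$, let $Z_B$ be the set of limits of sequences $\lambda(b_i)$ with $b_i\in\Ext(a,B)$ and $\depth_B(b_i)\to\infty$. It suffices to make $Z_B$ $\sigma$-free, since the closure of $\lambda(\Ext(a,B))$ has only countably many other points.

Suppose first that there are $C\in[a,A]$ and $\ell$ such that for each $p\ge\ell$, densely many $C'\in[a,C]$ satisfy $\lambda(b)(p)=0$ for all $b\in\Ext(a,C')$. Build a fusion sequence in $[a,C]$. At step $n$, use Definition \ref{def:amalg} to make $\lambda(b)$ vanish on $[\ell,n)$ for all $b$ of depth $>n$. For the fusion $B$, all elements of $Z_B$ vanish from $\ell$ onwards, so $Z_B$ is finite.

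Otherwise, \textbf{A4} shows that for every $\ell$ the following set is dense in $[a,A]$:
\[
\{C\in[a,A]:\exists p\ge\ell\ \forall b\in\Ext(a,C)\ \lambda(b)(p)\ne0\}.
\]
Let $n_0:=\lh(a)$. Choose $\ell_{n_0}$ with $2^{\ell_{n_0}}>F(n_0)$, and $B_{n_0}\in[a,A]$ such that $\lambda(b)\res\ell_{n_0}$ is constant on $\Ext(a,B_{n_0})$. Given $B_n$ and $\ell_n$, apply Definition \ref{def:amalg} twice inside $[n,B_n]$ to obtain $B_{n+1}$. The first application, to the dense set above, yields $\ell_{n+1}$ such that $\lambda(b)$ has a non-zero letter in $[\ell_n,\ell_{n+1})$ for all $b$ of depth $>n$. We may take $2^{\ell_{n+1}}>F(n+1)$. The second application ensures that $\lambda(b)\res\ell_{n+1}$ takes at most $F(n)$ values on these $b$.

For the fusion $B$, no element of $Z_B$ vanishes on any $[\ell_n,\ell_{n+1})$. As $0\in M_\cS$, Lemma \ref{lem:window} shows that $Z_B$ is free.
\end{proof}

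\subsection{Word spaces}

\begin{proposition}\label{prop:word.omits}
If $\R$ is a word space and $\cS\not\preceq\R$, then $\R$ omits $\cS$.
\end{proposition}

Let $M$ be the monoid of $\R$. We first reduce the proposition to a finite statement about $M$ and $M_\cS$.

\begin{lemma}\label{lem:algebra}
Suppose that the word space $\R$ does not omit $\cS$. Then there are a set $M'\subseteq M$ with $M'M\subseteq M'$, a non-empty interval $I$, and, for $\varphi\in M_\cS$ and $m\in M'$, objects $m_\varphi\in M'$, $W_\varphi(m)\in\Lambda^I$ and $\Gamma(m)\subseteq\Lambda$, such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item The range of $W_\varphi(m)$ is $\Gamma(m)$.
\item $W_\varphi(m_\varphi e)=\varphi\,W_{\id}(m_{\id}e)$ for all $e\in M$.
\item $v\in\Gamma(m_\id)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $X\in\R$ and $\lambda:\cube{X}\to\Lambda^\omega$ such that the closure of $\lambda(\cube{Y})$ is not $\sigma$-free for any $Y\le X$. Extend $\lambda$ arbitrarily to $\spn(X)$. By \textbf{A4} and fusion, we may assume that for all $n$, $\tau\in M$ and $s\in\spn(r_n(X))$, the sequence $\lambda(s+\tau x)\res n$ is the same for all $x\in\cube{X/n}$. As $n$ grows, these sequences converge to some $\lambda_\tau(s)\in\Lambda^\omega$.

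If $t\in\spn(X/n)$ has all its coefficients in $\tau M$, and $x\in\cube{X/n}$ lies beyond $t$, then $t+\tau x\in\tau\cube{X/n}$. So for such $t$, and all $s\in\spn(r_n(X))$:
\begin{equation}\label{eq:causal}
\lambda_\tau(s+t)\res n=\lambda_\tau(s)\res n.
\end{equation}

For $x\in\cube{X}$, let $\iota(x)$ be the least $n$ such that $x_n$ has a non-zero coefficient in $x$. For $x<x'$, put $J(x,x'):=[\iota(x),\iota(x'))$. We choose $Y\le X$ with three properties:
\begin{enumerate}[label=(Y\arabic*)]
\item For all $\rho,\tau,m\in M$, the range of $\lambda_\tau(\rho y+mx)\res J(x,x')$ is the same set $\Gamma_{\rho,\tau}(m)$ for all $y<x<x'$ in $\cube{Y}$.
\item For all $n$, all $\tau\in M$ and all families $s_\varphi\in\spn(r_n(Y))$, $m_\varphi\in M$ indexed by $\varphi\in M_\cS$, the statement:
\begin{equation}\label{eq:columns}
\forall\varphi\in M_\cS\quad\lambda_\tau(s_\varphi+m_\varphi x)=\varphi\,\lambda_\tau(s_\id+m_\id x)\ \text{ on }J(x,x')
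\end{equation}
has the same truth value for all $x<x'$ in $\cube{Y/n}$.
\item The numbers $\ell_n:=\iota(y_n)$ satisfy $2^{\ell_n}>|M|^{n+1}$.
\end{enumerate}
We obtain (Y1) by homogenising a finite colouring of triples. We obtain (Y2) by a fusion which homogenises finitely many colourings of pairs at each step. Finally we obtain (Y3) by passing to a subsequence. Put $I_n:=[\ell_n,\ell_{n+1})$.

Given $\rho,\tau\in M$, $n_0\in\N$ and $s\in\rho\cube{r_{n_0}(Y)}$, let $Z(\rho,\tau,n_0,s)$ be the set of all limits:
\[
w=\lim_{n\to\infty}\lambda_\tau(s_n),\quad\text{where }s_n=s+\sum_{n_0\le i<n}\sigma_iy_i\text{ and }\sigma_i\in\rho M\cap\tau M.
\]
By \eqref{eq:causal} these limits exist, and $w\res\ell_n=\lambda_\tau(s_n)\res\ell_n$ for $n\ge n_0$. Note that $s_n\in\rho\cube{r_n(Y)}$.

\begin{claim}
The sets $Z(\rho,\tau,n_0,s)$ cover the closure of $\lambda(\cube{Y})$.
\end{claim}

\begin{proof}
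Let $w=\lim_j\lambda(u_j)$ with $u_j\in\cube{Y}$. We may assume that the coefficient sequences of the $u_j$ with respect to $Y$ converge to some $(\sigma_i)\in M^\omega$. Put $s_n:=\sum_{i<n}\sigma_iy_i$. By \eqref{eq:span}, there is $\tau$ such that for infinitely many $n$, infinitely many $u_j$ lie in $s_n+\tau\cube{Y/n}$. For each such $n$ we have $w\res\ell_n=\lambda_\tau(s_n)\res\ell_n$, and $\sigma_i\in\tau M$ for all $i\ge n$. Let $\rho=\sigma_{i_0}$ be a coefficient with $\rho M$ as large as possible, and let $n_0>i_0$ be one of these $n$. Then $w\in Z(\rho,\tau,n_0,s_{n_0})$.
\end{proof}

There are countably many such sets, so some $Z=Z(\rho,\tau,n_0,s)$ is not free. Put $M':=\rho M\cap\tau M$ and $\Gamma:=\Gamma_{\rho,\tau}$. By (Y3), Lemma \ref{lem:window} applies to $Z$ and $(\ell_n)_{n\ge n_0}$. It provides $n$, a sequence $z\in\Lambda^{I_n}$ taking the value $v$, and elements $s_\varphi\in\rho\cube{r_n(Y)}$ and $m_\varphi\in M'$, such that for all $\varphi\in M_\cS$:
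\[
\lambda_\tau(s_\varphi+m_\varphi y_n)\res I_n=\varphi z.
\]
By (Y1), this gives (c). It also says that \eqref{eq:columns} holds for the pair $(y_n,y_{n+1})$. By (Y2), \eqref{eq:columns} holds for $(y_n+ey_{n+1},y_{n+2})$ for every $e\in M$. The interval belonging to this pair contains $I:=I_{n+1}$. For $m\in M'$, let:
\[
W_\varphi(m):=\lambda_\tau(s_\varphi+m_\varphi y_n+my_{n+1})\res I.
\]
Then (b) holds. As $s_\varphi+m_\varphi y_n\in\rho\cube{r_{n+1}(Y)}$, (a) follows from (Y1).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:word.omits}]
We assume the conclusion of Lemma \ref{lem:algebra} and show that $\cS\preceq\R$. By (a) and (b), for all $\varphi\in M_\cS$ and $e\in M$:
\begin{equation}\label{eq:ranges}
\Gamma(m_\varphi e)=\varphi(\Gamma(m_\id e)).
\end{equation}
Taking $\varphi=0$ and $e=0$ gives $\Gamma(0)=\{0\}$. Taking $e=\id$ gives $\varphi(v)\in\Gamma(m_\varphi)$. Hence $\Gamma(m_\varphi)\neq\{0\}$ and $m_\varphi\ne0$ whenever $\varphi\ne0$. There is nothing to prove if $\cS=\FIN_1$, so four cases remain.

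\underline{$\R=\FIN_k$, $\cS=\FIN_{k'}$:} For $i\le k'$, the largest element of $\Gamma(m_{T^i})$ is $k'-i$. So the $m_\varphi$ are distinct, and $k'\le k$.

\underline{$\R=\FIN_k$, $\cS=\HJ_{l'}$, $l'\ge1$:} Let $c\in M_\cS$ be a substitution, and write $m_\id=T^p$ and $m_c=T^q$. We have $p\ne q$, since $v\notin\Gamma(m_c)$. By \eqref{eq:ranges}, for each $i\ge0$ we have $\Gamma(T^{p+i})=\{0\}$ iff $\Gamma(T^{q+i})=\{0\}$. Let $r\geq\min\{p,q\}$ be largest with $\Gamma(T^r)\ne\{0\}$. Then $i:=r-\min\{p,q\}$ gives a contradiction.

In the other two cases $\R=\HJ_l$. If $b\in M$ is a substitution, then $mb=b$ for all $m\ne0$. So $b\in M'$, and \eqref{eq:ranges} with $e=b$ shows that:
\begin{equation}\label{eq:fixed}
\Gamma(b)=\varphi(\Gamma(b))\quad\text{for all }\varphi\in M_\cS\setminus\{0\}.
\end{equation}

\underline{$\R=\HJ_l$, $\cS=\FIN_{k'}$, $k'\ge2$:} By \eqref{eq:fixed} with $\varphi=T$, we have $\Gamma(b)=\{0\}$ for every substitution $b$. So $m_\id=m_T=\id$. This is impossible, as $v\in\Gamma(m_\id)\setminus\Gamma(m_T)$.

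\underline{$\R=\HJ_l$, $\cS=\HJ_{l'}$, $l'\ge1$:} By \eqref{eq:fixed}, $v\notin\Gamma(b)$ for every substitution $b\in M$, so $m_\id=\id$. For each substitution $c\in M_\cS$ we have $v\notin\Gamma(m_c)$, so $m_c$ is a substitution. Suppose that $m_c=m_{c'}=b$. We apply (b) with $e=\id$ and with $e=b$, and use that $W_\id(b)$ does not take the value $v$:
\[
c\,W_\id(\id)=W_c(b)=c\,W_\id(b)=c'\,W_\id(b)=W_{c'}(b)=c'\,W_\id(\id).
\]
Since $W_\id(\id)$ does take the value $v$, we get $c=c'$. Therefore $l'\le l$.
\end{proof}

\section{A preservation theorem}\label{sec:preservation}
Let $\V$ be the ground model. Put $\BB:=\mathcal{P}(\Omega)\cap\V$, and let $\I$ be the ideal of thin sets in $\BB$. These two symbols keep their meaning in all forcing extensions. By a \emph{model} we mean a countable $N\prec H_\theta$, with $\theta$ large, which contains $\BB$, $\I$ and the space or forcing under discussion. Here $H_\theta$ is computed in the current universe.

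\subsection{Capturing}

\begin{definition}\label{def:large}
Let $k\ge1$. A \emph{large $k$-family} is a set $\A$ of $k$-tuples of non-empty members of $\I$ such that:
\begin{enumerate}[label=(L\arabic*)]
\item For all $(S_i)\in\A$ and $C\in\BB$, there is $(S_i')\in\A$ with $S_i'\in\{S_i\cap C,S_i\setminus C\}$ for each $i$.
\item For all $E\in\I$ and $j\in\N$, there is $(S_i)\in\A$ such that $\bigcup_iS_i$ is disjoint from $E$ and $(\bigcup_iS_i)\res j$ is free.
\end{enumerate}
A set $K\in\I$ \emph{captures} a model $N$ if for every large family $\A\in N$, there is $(S_i)\in\A\cap N$ with $\bigcup_iS_i\subseteq K$.
\end{definition}

\begin{lemma}\label{lem:ground}
In $\V$, every model is captured by some $K\in\I$.
\end{lemma}

\begin{proof}
Let $(\A_j)_{j<\omega}$ list the large families in $N$. Recursively apply (L2) inside $N$ to $\A_j$, the number $j$ and $E:=\bigcup_{i<j}(K_i+G_j)$. Let $K_j$ be the union of the resulting tuple. By Lemma \ref{lem:union}, $K:=\bigcup_jK_j$ is thin.
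\end{proof}

A forcing $\PP$ \emph{preserves capturing} if whenever $K$ captures $N$ and $p\in\PP\cap N$, some $(N,\PP)$-generic $q\le p$ forces that $K$ captures $N[\dot G]$. This definition and the next lemma are modelled on the strong preservation of tight mad families of Guzm\'an, Hru\v{s}\'ak and T\'ellez \cite{GHT20}.

The set of all $k$-tuples of non-empty members of $\I$ is large. So, by mixing, every large $k$-family in $N[G]$ has a name in $N$ which is outright forced to be a large $k$-family. We only use such names.

\begin{lemma}\label{lem:iteration}
A countable support iteration whose iterands are forced to be proper and to preserve capturing also preserves capturing.
\end{lemma}

\begin{proof}
Let $K$ capture $N$. We strengthen the statement proved by induction in the properness iteration theorem (see \cite{A10}) to the following. Let $\beta<\alpha$ be in $N$, and let $q$ be an $(N,\PP_\beta)$-generic condition. Suppose that $q$ forces that $K$ captures $N[\dot G_\beta]$, that $\dot p\in\PP_\alpha\cap N$, and that $\dot p\res\beta\in\dot G_\beta$. Then there is an $(N,\PP_\alpha)$-generic $q'$ with $q'\res\beta=q$ which forces that $\dot p\in\dot G_\alpha$ and that $K$ captures $N[\dot G_\alpha]$.

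The successor step follows from the hypothesis on the iterands. At a limit $\alpha$, the usual proof fixes increasing $\beta_n\in N$ cofinal in $\alpha\cap N$, with $\beta_0=\beta$. It builds coherent generic conditions $q_n\in\PP_{\beta_n}$, and names $\dot p_n$ for a decreasing sequence in $\PP_\alpha\cap N$ which meets the dense sets in $N$. The union of the $q_n$ forces every $\dot p_n$ into $\dot G_\alpha$. By the induction hypothesis, we may require $q_n$ to force that $K$ captures $N[\dot G_{\beta_n}]$.

We add one task to the choice of $\dot p_{n+1}$. Let $\dot\A$ be the $n$-th $\PP_\alpha$-name in $N$ for a large family. In $\V[G_{\beta_n}]$ with $q_n\in G_{\beta_n}$, consider:
\[
\A':=\{\vec S:\exists p\le p_n\ (p\res\beta_n\in G_{\beta_n}\wedge p\forces\vec S\in\dot\A)\}.
\]
The witnesses to (L1) and (L2) for $\dot\A$ are tuples from $\V$, so conditions in the quotient forcing decide them. Hence $\A'$ is a large family in $N[G_{\beta_n}]$. Choose $\vec S\in\A'\cap N[G_{\beta_n}]$ whose union is contained in $K$, and a witness $p\in N[G_{\beta_n}]$. Both lie in $N[G_{\beta_n}]\cap\V=N$. Take $p_{n+1}\le p$ in $N$ and in the next dense set, with $p_{n+1}\res\beta_n\in G_{\beta_n}$. The final condition then forces that $K$ captures $N[\dot G_\alpha]$.
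\end{proof}

\subsection{Pure extensions and thin sets}
We now work in an arbitrary forcing extension of $\V$. We fix a topological Ramsey space $\R$ which has finite degrees, witnessed by $\delta$, and which omits $\cS$. The next proposition is the heart of the argument.

\begin{proposition}\label{prop:pure}
Suppose that some model is captured. Let $\dot U$ be an $\MM_\R$-name for an ultrafilter on $\BB$ which meets $\I$. Then every condition has a pure extension which forces $E\in\dot U$ for some fixed $E\in\I$.
\end{proposition}

For $h\in\Lambda^{<\omega}$, let $\Omega_h$ be the set of words extending $h$. Every ultrafilter $U$ on $\BB$ has a \emph{location}, namely the unique $\loc(U)\in\Lambda^\omega$ such that $\Omega_h\in U$ for all $h\sqsubseteq\loc(U)$. We begin with the case in which one more step of the generic determines a thin member of $\dot U$.

\begin{lemma}\label{lem:onestep}
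Assume the hypotheses of Proposition \ref{prop:pure}, and let $a\sqsubseteq A$. Suppose that for each $b\in\Ext(a,A)$ there is $E_b\in\I$ with $[b,A]\forces E_b\in\dot U$. Then there are $B\in[a,A]$ and $E\in\I$ with $[a,B]\forces E\in\dot U$.
\end{lemma}

\begin{proof}
Let $K$ capture $N$. By elementarity we may assume that all the given objects lie in $N$, and we make the following preliminary choices in $N$.

Fix distinct natural numbers $j_b$ for $b\in\Ext(a,A)$. By Lemmas \ref{lem:diag} and \ref{lem:prikry}, we may assume that each $[b,A]$ decides $\loc(\dot U)\res j_b$. Let $\lambda(b)\in\Lambda^\omega$ extend the decided value. Since $\R$ omits $\cS$, we may also assume that the closure $Z$ of $\lambda(\Ext(a,A))$ is $\sigma$-free.

Call $h\in\Lambda^{<\omega}$ \emph{settled} if for all $B\in[a,A]$ and $n\ge\lh(a)$, there are $B'\in[n,B]$ and $E\in\I$ such that:
\[
[a,B']\forces\Omega_h\setminus E\notin\dot U.
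\]
It suffices to show that the empty sequence is settled, so suppose that it is not. A sequence is settled iff all its one-letter extensions are. Hence the unsettled sequences are the initial segments of the members of a non-empty closed set $Z_0$.

If no member of $Z$ extends $h$, then $[b,A]\forces\Omega_h\notin\dot U$ for all but finitely many $b$, and the union of the finitely many remaining $E_b$ shows that $h$ is settled. Thus $Z_0\subseteq Z$. By the Baire category theorem, there is an unsettled $h$ such that:
\begin{equation}\label{eq:portion}
\{w\in Z_0:h\sqsubseteq w\}\text{ is free}.
\end{equation}
Let $B^*\in[a,A]\cap N$ and $n_0$ witness that $h$ is unsettled. We shall contradict this choice.

Say that $S\in\BB$ is \emph{$(n,B)$-unavoidable} if no $B'\in[n,B]$ satisfies $[a,B']\forces S\notin\dot U$. This property persists when $B$ is replaced by an element of $[n,B]$. If an $(n,B)$-unavoidable set is split into two members of $\BB$, then one of them is $(n,B')$-unavoidable for some $B'\in[n,B]$.

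\begin{claim}\label{claim:bound}
Let $B\in[a,A]$, $n\ge\lh(a)$ and $D\in\I$. Suppose that $[b,B]\forces\Omega_h\setminus D\notin\dot U$ for all $b\in\Ext(a,B)$ of depth $<n$. Then for every $B'\in[n,B]$, a disjoint family of $(n,B')$-unavoidable subsets of $\Omega_h\setminus D$ has at most $\delta(n)$ members.
\end{claim}

\begin{proof}
Let $S_0,\dots,S_{k-1}$ be such sets. By Lemmas \ref{lem:diag} and \ref{lem:prikry}, we may shrink $B'$ within $[n,B']$ so that for each $b\in\Ext(a,B')$ of depth $\ge n$, $[b,B']$ decides which $S_i$, if any, lies in $\dot U$. For $b$ of smaller depth, it forces that none does. Colour $b$ by this decision, and take $B''\in[n,B']$ on which at most $\delta(n)$ colours occur. If the colour $i$ did not occur, then $[a,B'']$ would force $S_i\notin\dot U$. So $k\le\delta(n)$.
\end{proof}

Call a pair $(B,D)\in[a,A]\times\I$ \emph{$n$-saturated} if:
\begin{enumerate}[label=(S\arabic*)]
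\item $[b,B]\forces\Omega_h\setminus D\notin\dot U$ for all $b\in\Ext(a,B)$ of depth $\le n$.
\item There are no $B'\in[n,B]$ and $S\in\I$ such that $S\subseteq\Omega_h\setminus D$ and $S$ is $(n,B')$-unavoidable.
\end{enumerate}
If (S2) holds, then (S1) can be arranged by shrinking $B$ within $[n,B]$. Indeed, let $E$ be the union of the $E_b$ for $b$ of depth $\le n$, and use (S2) to force $(E\cap\Omega_h)\setminus D$ out of $\dot U$.

There is an $n_0$-saturated pair $(B_{n_0},D_{n_0})\in N$ with $B_{n_0}\in[n_0,B^*]$. To find it, let $D$ be the union of the $E_b$ for $b\in\Ext(a,B^*)$ of depth $\le n_0$. By Claim \ref{claim:bound}, we can choose $B_{n_0}\in[n_0,B^*]$ together with a disjoint family of $(n_0,B_{n_0})$-unavoidable members of $\I$ contained in $\Omega_h\setminus D$, so that the family is as large as possible. Add its members to $D$ to obtain $D_{n_0}$.

\begin{claim}\label{claim:step}
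If $(B,D)\in N$ is $n$-saturated, then there is an $(n+1)$-saturated pair $(B',D')\in N$ with $B'\in[n,B]$ and $D'\subseteq D\cup K$.
\end{claim}

\begin{proof}
For $C\in[n,B]$, a \emph{system for $C$} is a disjoint family of $(n+1,C)$-unavoidable members of $\I$ contained in $\Omega_h\setminus D$. By (S1) and Claim \ref{claim:bound}, a system has at most $k:=\delta(n+1)$ members. A system for $C$ is \emph{full} if no $C'\in[n+1,C]$ has a system with more members. Every $C\in[n,B]$ can be shrunk within $[n+1,C]$ to have a full system.

If $D'$ is the union of $D$ and the members of a full system for $C$, then $(C,D')$ satisfies (S2) for $n+1$. So it suffices to find in $N$ some $C$ and a full system for $C$ whose members are contained in $K$. If some full system is empty, we are done by elementarity. Otherwise, let $\A\in N$ be the set of $k$-tuples which list, possibly with repetitions, a full system for some $C\in[n,B]$. Since $K$ captures $N$, it remains to show that $\A$ is large.

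For (L1), split the members of a full system for $C$ one at a time, keeping an unavoidable half of each and shrinking $C$ within $[n+1,C]$. The number of members does not change, so the new system is full.

For (L2), let $E\in\I$ and $j$ be given. We may assume that $j\ge|h|$. After enlarging $E$, we can find $C\in[n,B]$ such that $[a,C]\forces\Omega_g\setminus E\notin\dot U$ for every settled $g\in\Lambda^j$. By (S2), we may also assume that $[a,C]\forces(E\cap\Omega_h)\setminus D\notin\dot U$. Take a full system for an element of $[n+1,C]$. Split it, as in the previous paragraph, until each member $S$ lies in a single $\Omega_g$ with $|g|=j$, and is contained in or disjoint from $E$. Since $S$ is unavoidable, it is disjoint from $E$, and its $g$ is an unsettled extension of $h$. By \eqref{eq:portion}, these sequences $g$ form a free set.
\end{proof}

Iterating Claim \ref{claim:step} gives $n$-saturated pairs $(B_n,D_n)$ for $n\ge n_0$, with $B_{n+1}\in[n,B_n]$ and $D_n\subseteq E:=D_{n_0}\cup K$. Note that $E\in\I$. Let $B\in[n_0,B^*]$ be the fusion of the $B_n$. By (S1), every $[b,B]$ with $b\in\Ext(a,B)$ forces $\Omega_h\setminus E\notin\dot U$. Hence so does $[a,B]$, contrary to the choice of $B^*$ and $n_0$.
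\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pure}]
We use combinatorial forcing. Call a condition \emph{good} if it forces $E\in\dot U$ for some fixed $E\in\I$, and \emph{bad} if it has no good pure extension. The good conditions are dense. Suppose that $[a,A]$ is bad, where $a\sqsubseteq A$. By Lemma \ref{lem:diag}, we may assume that every condition $[b,A]$ with $b\sqsupseteq a$ is good or bad.

Let $[b,A]$ be bad, and let $B\in[b,A]$. By \textbf{A4}, there is $B'\in[b,B]$ such that the conditions $[b',A]$ for $b'\in\Ext(b,B')$ are all good or all bad. Lemma \ref{lem:onestep} excludes the first alternative. Lemma \ref{lem:diag} therefore gives $B\in[a,A]$ such that whenever $b\sqsupseteq a$ and $[b,B]$ is bad, so is $[b',B]$ for all $b'\in\Ext(b,B)$. By induction on length, all conditions $[b,B]$ with $b\sqsupseteq a$ are bad. Then $[a,B]$ has no good extension, a contradiction.
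\end{proof}

\subsection{Proof of Theorem \ref{thm:preservation}}

\begin{proposition}\label{prop:mathias}
If $\R$ has finite degrees and omits $\cS$, then $\MM_\R$ is proper and preserves capturing.
\end{proposition}

\begin{proof}
Let $K$ capture $N$. Given a name $\dot\A$ for a large $k$-family and a condition $q$, let $\A_q$ be the set of $(S_i)\in\I^k$ such that some pure extension of $q$ forces:
\begin{equation}\label{eq:below}
\exists(S_i')\in\dot\A\ \forall i\ S_i'\subseteq S_i.
\end{equation}

\begin{claim}\label{claim:layers}
$\A_q$ is large.
\end{claim}

\begin{proof}
(L1) follows from (L1) for $\dot\A$, since the Prikry property lets us decide on which side of $C$ each coordinate falls.

For (L2), fix $E$ and $j$. In the extension, take a tuple $(S_i')\in\dot\A$ witnessing (L2). By (L1), for each finite subalgebra of $\BB$ there is a member of $\dot\A$ which refines $(S_i')$ and whose coordinates lie within atoms. By compactness there are ultrafilters $U_i\ni S_i'$ on $\BB$ such that \eqref{eq:below} holds whenever $S_i\in U_i$ for all $i$. Fix names $\dot U_i$ for them.

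By Proposition \ref{prop:pure} and the Prikry property, there are $C_i\in\I$, $g_i\in\Lambda^j$ and a pure extension of $q$ forcing $C_i\cap\Omega_{g_i}\in\dot U_i$ for all $i$. This condition forces $S_i:=(C_i\cap\Omega_{g_i})\setminus E$ into $\dot U_i$, so $(S_i)\in\A_q$. It also forces $g_i\in S_i'\res j$, so $\{g_i:i<k\}$ is free.
\end{proof}

Let $[a,A]\in N$ with $a\sqsubseteq A$. List the names in $N$ for large families as $(\dot\A^m)_{m<\omega}$, and the dense open subsets of $\MM_\R$ in $N$ as $(\D_m)_{m<\omega}$. We build $B_n\in N$ for $n\ge\lh(a)$, starting with $A$, so that $B_{n+1}\in[n,B_n]$.

At step $n$, consider in turn the finitely many pairs $(b,m)$ with $b\sqsupseteq a$, $\depth_{B_n}(b)=n$ and $m<n$. Let $C\in[n,B_n]\cap N$ be the current element, and put $q:=[b,C]$. By Claim \ref{claim:layers}, there is $(S_i)\in\A^m_q\cap N$ with $\bigcup_iS_i\subseteq K$. In $N$, choose a pure extension of $q$ forcing \eqref{eq:below} for $\dot\A^m$. Extend it purely into $\D_m$ if that is possible, and call the result $q'$. By \textbf{A3}(2), replace $C$ by some $C'\in[n,C]\cap N$ with $[b,C']\subseteq q'$.

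Let $B$ be the fusion. Fix $m$. Every extension of $[a,B]$ has a further extension $[b,C]\in\D_m$ with $C\in[b,B]$ and $\depth_B(b)>m$. When $(b,m)$ was considered, a pure extension into $\D_m$ was therefore possible, so $[b,C]$ lies below a member of $\D_m\cap N$. Thus $[a,B]$ is $(N,\MM_\R)$-generic. This part of the construction does not need $K$, so $\MM_\R$ is proper.

A generic filter $G\ni[a,B]$ contains conditions $[b,B]$ with $b$ of arbitrarily large depth. So for each $m$, \eqref{eq:below} holds for $\dot\A^m$ and some $(S_i)\in N$ with $\bigcup_iS_i\subseteq K$. By elementarity it has a witness in $N[G]$. Hence $K$ captures $N[G]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:preservation}]
By Proposition \ref{prop:mathias} and Lemma \ref{lem:iteration}, $\PP$ is proper and preserves capturing. Let $\dot W$ name an infinite set of words, and let $p\in\PP$. Take a model $N\ni p,\dot W$, a set $K$ capturing it (Lemma \ref{lem:ground}), and $q\le p$ forcing that $K$ captures $N[\dot G]$. Work in $\V[G]$ with $q\in G$. If $W$ is contained in a member of $\I$, we are done. Otherwise, for each finite set $F$, the singletons of the elements of $W\setminus F$ form a large $1$-family in $N[G]$. So $K$ meets every $W\setminus F$, and $K\cap W$ is infinite.
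\end{proof}

\section{Independence of Ramsey properties}\label{sec:proofs}
The passage from splitting to a $\Delta^1_2$ counterexample below follows the argument of Judah and Shelah \cite{JS89} for the Ellentuck space.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Force over $\LL$ with a countable support iteration of length $\omega_1$ whose iterands are the forcings $\MM_\R$ for $\R\in\mathfrak{A}\cup\mathfrak{W}$, each used cofinally often. By Example \ref{ex:amalg}, Lemma \ref{lem:degrees} and Propositions \ref{prop:amalg.omits} and \ref{prop:word.omits}, Theorem \ref{thm:preservation} applies to every word space $\cS\notin\mathfrak{W}$. The iterands are proper in any case, so every real of the extension $\LL[G]$ appears at a countable stage.

\underline{(1):} Let $\R\in\mathfrak{A}\cup\mathfrak{W}$, let $\psi$ be a $\Sigma^1_2$ formula with a real parameter, and let $[a,A]$ be a neighbourhood in $\R$. By the Prikry property and genericity, there is a stage $\alpha$ such that $A$ and the parameter lie in $\LL[G_\alpha]$, the iterand at $\alpha$ is $\MM_\R$, and its generic filter contains a pure extension $[a,B]$ of $[a,A]$ deciding $\psi(\dot X)$. Let $X\in[a,B]$ be the element added at this stage. By the Mathias property, every $Y\in[a,X]$ in $\LL[G]$ is generic over $\LL[G_\alpha]$, with $[a,B]$ in its filter. So the truth value of $\psi(Y)$ in $\LL[G_\alpha][Y]$ is the same for all such $Y$. By Shoenfield absoluteness, $[a,X]$ is homogeneous for $\psi$ in $\LL[G]$.

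\underline{(2):} Let $\cS\notin\mathfrak{W}$. Say that $C\subseteq\Omega$ \emph{splits} $Y\in\cS$ if every $\cube{Y/n}$ meets both $C$ and its complement. By Theorem \ref{thm:preservation}, for each $Y$ some thin $C\in\LL$ contains infinitely many blocks of $Y$. As $C$ is still thin in $\LL[G]$, it splits $Y$. Let $C_Y$ be the $<_\LL$-least constructible set splitting $Y$, and define:
\[
\X:=\{Y\in\cS:y_0\in C_Y\}.
\]
The relation $C=C_Y$ is $\Sigma^1_2$, so $\X$ is $\Delta^1_2$. Given $Y$, choose $y\in\cube{Y}\cap C_Y$ and $y'\in\cube{Y}\setminus C_Y$. For large $n$, both $y^\frown(Y/n)$ and $y'{}^\frown(Y/n)$ lie in $[Y]$, and they are split by exactly the same sets as $Y$. The first belongs to $\X$ and the second does not.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
\underline{(3)$\implies$(1), (2):} Each arrow in the diagram is induced by a map of alphabets. For $\FIN_{k+1}\to\FIN_k$ we use $T$. For $\HJ_{l+1}\to\HJ_l$ with $l\ge1$ we identify two letters of $L$. For $\HJ_1\to\HJ_0$ we send both non-zero letters to $v$. In each case the induced map $f$ is a continuous surjection with $f([n,A])=[n,f(A)]$ for all $n$ and $A$ (cf.\ \cite[\S3.4]{UY}). Compositions of these maps have the same properties. Such a map is quasi-open, and a set is Ramsey whenever its preimage is.

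\underline{(1)$\implies$(3):} If (3) fails, apply Theorem \ref{thm:main} with $\mathfrak{W}:=\{\R':\R'\preceq\R\}$ when $\R$ is a word space, and with $\mathfrak{W}:=\emptyset$ otherwise.

\underline{(2)$\implies$(3):} Suppose that (3) fails, so that $\R$ has finite degrees and omits $\cS$. Let $f:\R\to\cS$ be Borel, and let $f_0(Y)$ be the first block of $f(Y)$. By Lemma \ref{lem:ground}, we may apply Proposition \ref{prop:pure} in $\V$ to the principal ultrafilter at $f_0(\dot X)$. This gives a thin set $E$ and $B\in\R$ with $[B]\forces f_0(\dot X)\in E$. Shrink $B$ so that $[B]$ is contained in or disjoint from the Borel set $f_0^{-1}(E)$. By $\mathbf{\Pi}^1_1$ absoluteness it is contained in it. If $[X]\subseteq f([B])$, then $\cube{X}\subseteq E$, which is impossible. So $f$ is not quasi-open.
\end{proof}

\section{Further remarks and future directions}\label{sec:further}
Lemma \ref{lem:union} relies on the fact that changing one coefficient of a word alters it in a bounded set of positions. Merging two infinite classes of a partition, or moving to another branch of a tree, is not a bounded change. This is why $\E_\infty$ and $\cS_\infty$ occur only as hypotheses in our results.

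\begin{qn}
Does $\Sig([\N]^\infty)$ imply $\Sig(\E_\infty)$ or $\Sig(\cS_\infty)$?
\end{qn}

We have not determined how far the Ramsey property extends beyond $\Sig$ in the models of Theorem \ref{thm:main}. To reach all sets, one would want a homogeneous version of the iteration, and we do not know whether amalgamation preserves capturing.

\begin{qn}
Does Corollary \ref{cor:main} remain true with $\mathsf{ZF}+\mathsf{DC}$ in place of $\ZFC$, and with all sets in place of $\Sig$ sets?
\end{qn}

\end{document}
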